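\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{p_\Omega}
\newcommand{\nO}{n_\Omega}
\newcommand{\intO}{\int_\Omega}
\newcommand{\intM}{\int_M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\mass}{\mathcal M}

\title[Optimal exponents for volume-surface systems]{Optimal growth exponents for volume-surface reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth rates for which mass control and an intermediate sum condition guarantee global classical solutions of volume-surface reaction-diffusion systems with arbitrary diffusion coefficients. In every dimension $n\ge3$ the critical rates are $5/3$ in the volume, $4/3$ for the boundary flux and $2$ on the surface. For $n=2$ they are $2$, $3/2$ and $3$. If the net flux into the volume has a linear upper bound, the first two rates are $2$ and $3/2$ for all $n\ge2$. Up to and including these rates, solutions are global, and they are bounded uniformly in time if mass is dissipated. Beyond any one of them we construct finite time blow-up on every smooth bounded domain. In particular, a mass conserving system of quadratic growth can blow up in any dimension $n\ge 2$, which is impossible without boundary reactions.
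\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Problem setting}
Concentrations $u=(u_1,\dots,u_{m_1})$ in a domain $\Omega\subset\R^n$ and $v=(v_1,\dots,v_{m_2})$ on its boundary $M=\pa\Omega$ evolve by
\begin{equation}\label{sys}
\begin{cases}
\pa_tu_i=d_i\Delta u_i+F_i(u)&\text{in }\Omega\times(0,T),\\
d_i\pa_\eta u_i=G_i(u,v)&\text{on }M\times(0,T),\\
\pa_tv_j=\delta_j\Delta_Mv_j+H_j(u,v)&\text{on }M\times(0,T),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0.
\end{cases}
\end{equation}
Here $\eta$ is the outer unit normal and $\Delta_M$ the Laplace--Beltrami operator. We write $m=m_1+m_2$, $|u|=\sum_iu_i$ and $|v|=\sum_jv_j$. The hypotheses are those of Morgan and Tang \cite{MT}. Conditions on the nonlinearities refer to all $u\in\R_+^{m_1}$ and $v\in\R_+^{m_2}$.
\begin{itemize}
\item[(O)] $\Omega$ is a bounded domain of class $C^\infty$, and $m_2=0$ if $n=1$.
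\item[(D)] All $d_i$ and $\delta_j$ belong to an interval $[d_-,d_+]\subset(0,\infty)$.
\item[(F1)] The real valued functions $F_i,G_i,H_j$ are locally Lipschitz.
\item[(F2)] (Quasi-positivity) $F_i,G_i\ge0$ when $u_i=0$, and $H_j\ge0$ when $v_j=0$.
\item[(F3)] (Mass control) For some $a_i,b_j>0$, $L\in\R$ and $K\ge0$,
\[
\sum_ia_iF_i\le L|u|+K,\qquad \sum_ia_iG_i+\sum_jb_jH_j\le L(|u|+|v|)+K.
\]
\item[(F4)] Every $F_i,G_i,H_j$ is bounded above by a polynomial.
\item[(IS)] (Intermediate sums) There are exponents $\pO,p_M,\mu_M\ge1$ and a lower triangular $m\times m$ matrix $A$, with non-negative entries and unit diagonal, such that
\begin{align}
\sum_{i=1}^{m_1}A_{ki}F_i&\le C(1+|u|)^{\pO},&&1\le k\le m,\label{IS1}\\
\sum_{i=1}^{m_1}A_{ki}G_i&\le C(1+|u|+|v|)^{p_M},&&1\le k\le m_1,\label{IS2}\\
\sum_{i=1}^{m_1}A_{ki}G_i+\sum_{j=1}^{m_2}A_{k,m_1+j}H_j&\le C(1+|u|+|v|)^{\mu_M},&&m_1<k\le m.\label{IS3}
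\end{align}
\end{itemize}
We call this the \emph{general case}. In the \emph{linear flux case} we assume in addition, with the weights of (F3), that
\begin{equation}\label{N}\tag{N}
\sum_ia_iG_i(u,v)\le C(1+|u|+|v|).
\end{equation}
This holds for linear and Langmuir sorption, and it follows from (F3) if $m_2=0$.

For which $(\pO,p_M,\mu_M)$ do these hypotheses force all solutions to be global? We answer this question in both cases and in every dimension.

\subsection{State of the art}
Sharma and Morgan \cite{SM} established the local theory of \eqref{sys}, and global existence under linear upper bounds. The main theorem of Morgan and Tang \cite[Theorem 1.1]{MT} gives global existence in the general case for
\begin{equation}\label{old}
\pO<1+\frac2n,\qquad p_M<1+\frac1n,\qquad \mu_M\le1+\frac4{n+1}.
\end{equation}
All three bounds tend to $1$ as $n\to\infty$. The strongest later result that we know is due to Yang and Tang \cite{YT}. For $n\ge4$ they allow $\mu_M<2$. They keep the first two restrictions in \eqref{old}, and they require separate linear bounds for $\sum a_iG_i$ and $\sum b_jH_j$, hence in particular \eqref{N}. Renormalised solutions of related interface problems are studied in \cite{HT}.

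More is known without boundary reactions, that is, for $m_2=0$ and $G\equiv0$. Nonlinearities of quadratic growth then give global solutions in all dimensions \cite{FMT}; see also \cite{Ka,So,CGV}. Cubic intermediate sums are treated for $n=1$ in \cite{YKSTZ}, and quadratic ones for $n\le4$ in \cite{BDD}. In the other direction, Pierre and Schmitt \cite{PS1} showed that mass dissipation does not prevent blow-up. In \cite{PS2} they reach growth rates arbitrarily close to $2$ by taking the dimension large.

\subsection{Main results and Key ideas}
The critical exponents are governed by two effective dimensions,
\[
\nO=\begin{cases}\min\{n,3\}&\text{in the general case},\\ \min\{n,2\}&\text{in the linear flux case},\end{cases}
\qquad n_M=\min\{n-1,2\}.
\]
For $n=1$, conditions involving $n_M$ or $\mu_M$ are void. As in \cite{MT}, initial data are non-negative, bounded, of class $W^{2-2/p,p}$ for some $p>n$, and satisfy $d_i\pa_\eta u_{0,i}=G_i(u_0,v_0)$ on $M$. We call such data \emph{admissible}.

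\begin{theorem}[Global existence]\label{thm:global}
Assume \textup{(O), (D), (F1)--(F4)} and \textup{(IS)}. There is $\eps>0$, depending only on $n$, $m$ and $d_\pm$, with the following property. If
\begin{equation}\label{range}
\pO\le1+\frac2{\nO}+\eps,\qquad p_M\le1+\frac1{\nO}+\eps,\qquad \mu_M\le1+\frac2{n_M}+\eps,
\end{equation}
then \eqref{sys} has a unique global classical solution for all admissible data. If $L<0$ or $L=K=0$, then also
\[
\sup_{t\ge0}\big(\|u(t)\|_{L^\infty(\Omega)}+\|v(t)\|_{L^\infty(M)}\big)<\infty .
\]
\end{theorem}

The critical values of $(\pO,p_M,\mu_M)$ are therefore the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
&n=1&n=2&n\ge3\\ \hline
\text{general case}&(3,\,2,\,-)&(2,\,\frac32,\,3)&(\frac53,\,\frac43,\,2)\\
\text{linear flux case}&(3,\,2,\,-)&(2,\,\frac32,\,3)&(2,\,\frac32,\,2)
\end{array}
\]
No entry can be increased, even if the other two exponents are lowered to $1$.

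\begin{theorem}[Optimality]\label{thm:sharp}
Consider either of the two cases. Let $\Omega$ satisfy \textup{(O)}, and let $\pO,p_M,\mu_M\ge1$ satisfy at least one of
\[
\pO>1+\frac2{\nO},\qquad p_M>1+\frac1{\nO},\qquad\mu_M>1+\frac2{n_M}.
\]
Then there are a system \eqref{sys} on $\Omega$ and smooth positive admissible data whose solution blows up in finite time. The system satisfies \textup{(D), (F1)--(F4)} with $L=K=0$, \textup{(IS)} with the given exponents and, in the linear flux case, \eqref{N}.
\end{theorem}

In view of \cite{FMT}, one could hope that quadratic growth and mass control always suffice for \eqref{sys}. This fails for every $n\ge2$.

\begin{theorem}[Quadratic systems can blow up]\label{thm:quad}
Let $n\ge2$, let $\Omega$ satisfy \textup{(O)}, and let $q>1+1/\min\{n,3\}$, for instance $q=2$. There is a system \eqref{sys} satisfying \textup{(D), (F1), (F2)} and
\[
F\equiv0,\qquad\sum_iG_i+\sum_jH_j\equiv0,\qquad|G_i|+|H_j|\le C(1+|u|)^q,
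\]
which has a solution with smooth admissible data that blows up in finite time.
\end{theorem}

By Theorem \ref{thm:global}, no such system exists for $q\le 1+1/\min\{n,3\}$.

We shall deduce Theorem \ref{thm:global} from the case $\ell=1$ of a more flexible statement, in which $u$ and $v$ carry different weights. In the general case it permits fluxes that are quadratic in $v$.

\begin{theorem}\label{thm:weight}
Let $1\le\ell\le\nO/n_M$, with $\ell=1$ if $n=1$. Theorem \ref{thm:global} remains true if the right-hand sides of \eqref{IS2} and \eqref{IS3} are replaced by
\[
C(1+|u|+|v|^\ell)^{p_M}\qquad\text{and}\qquad C(1+|u|^{1/\ell}+|v|)^{\mu_M},
\]
and \textup{(F4)} is weakened to $F_i,G_i,H_j\le C\exp\big((|u|+|v|)^\eps\big)$.
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item The range \eqref{range} strictly contains \eqref{old} for every $n$. In the linear flux case it strictly contains the range of \cite{YT}. For $m_2=0$ and $G\equiv0$ it covers quadratic intermediate sums in all dimensions.
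\item The diffusion coefficients in Theorem \ref{thm:sharp} depend on the exponents. This is unavoidable because of the $\eps$ in \eqref{range}.
\item Optimality refers to the class defined by (F1)--(F4) and (IS). The nonlinearities in our examples are not polynomials, so we do not decide whether quadratic \emph{mass action} systems can blow up. Nor do we determine the full range of exponents for the subclass $A=I$.
\end{itemize}
\end{remark}

The proofs have three steps.

\smallskip
\noindent\textbf{Step 1.} Mass control alone limits concentration. For some $\alpha>0$, the averages of $u$ and $v$ over balls of radius $r$ are at most $Cr^{\alpha-\nO}$ and $Cr^{\alpha-n_M}$. To prove this we test \eqref{sys} with one singular function which is a supersolution of all the dual equations, in the volume and on the surface at the same time. The unknown exchange of mass between volume and surface then cancels. For systems in domains, a gain of this kind comes from H\"older estimates for the time integral of the mass \cite{Ka,FMT,CGV,BDD}, and it was expressed as a Morrey bound for $n=1$ in \cite{YKSTZ}.

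\smallskip
\noindent\textbf{Step 2.} We represent each component by its heat kernel over a time interval whose length is a negative power of the supremum of the solution. The rows of $A$ are used one after another, as in the duality argument of Morgan \cite{Mo}. Each row costs a logarithm, which the power gained in Step 1 absorbs. A logarithmic comparison of heat potentials with different diffusivities also appears in \cite{Exp}.

\smallskip
\noindent\textbf{Step 3.} We construct explicit self-similar functions that nearly saturate Step 1, and define the nonlinearities afterwards. This order of construction is due to Pierre and Schmitt \cite{PS1,PS2}. The mechanism specific to \eqref{sys} is that a surface singularity of order almost $2$ can feed a volume singularity of order almost $3$. This is the origin of $5/3$ and $4/3$.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:barrier} constructs the test functions, and Section \ref{sec:dual} carries out Step 1. The four theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:appl} treats two chemical models.

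\medskip
\noindent\textbf{Notation.} Positive constants $c,C$ may change from line to line, and $B_r(x)$ is a Euclidean ball in $\R^n$. We fix $\zeta\in C^\infty(\overline\Omega)$ equal to $\operatorname{dist}(\cdot,M)$ near $M$, so that $\pa_\eta\zeta=-1$. Finally,
\[
U=\sum_ia_iu_i,\qquad V=\sum_jb_jv_j,\qquad\mass(t)=\intO U(t)+\intM V(t).
\]

\section{Construction of barrier functions}\label{sec:barrier}

We use the local theory of \cite[Theorem 3.2]{SM} in the form stated in \cite[Theorem 2.1]{MT}.

\begin{theorem}\label{thm:local}
Assume \textup{(O), (D), (F1), (F2)}. For admissible data, \eqref{sys} has a unique classical solution on a maximal interval $[0,T_{\max})$. It is non-negative, and bounded on $[0,T]$ for each $T<T_{\max}$. If $T_{\max}<\infty$, it is unbounded on $[0,T_{\max})$.
\end{theorem}

For a smooth function $\psi(x,t)$, Green's formula gives
\begin{align}
\frac d{dt}\intO u_i\psi&=\intO u_i(\pa_t\psi+d_i\Delta\psi)+\intO F_i\psi+\intM(G_i\psi-d_iu_i\pa_\eta\psi),\label{Gu}\\
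\frac d{dt}\intM v_j\psi&=\intM v_j(\pa_t\psi+\delta_j\Delta_M\psi)+\intM H_j\psi.\label{Gv}
\end{align}
Under (F3) we fix $C_0>0$ such that
\begin{equation}\label{C0}
\sum_ia_iF_i\le C_0(U+1),\qquad\sum_ia_iG_i+\sum_jb_jH_j\le C_0(U+V+1).
\end{equation}
If \eqref{N} holds, we also require $\sum_ia_iG_i\le C_0(U+V+1)$. The next bound is known from \cite{MT}; we include a short proof.

\begin{lemma}\label{lem:mass}
Assume \textup{(O), (D), (F1)--(F3)}. If $T_{\max}<\infty$, or $L<0$, or $L=K=0$, then $\mass$ is bounded on $[0,T_{\max})$.
\end{lemma}

\begin{proof}
The function $\psi=e^{-C_0\zeta/d_-}$ satisfies $\psi=1$ and $d_i\pa_\eta\psi\ge C_0$ on $M$. By \eqref{Gu}--\eqref{C0}, the quantity $E=\intO U\psi+\intM V$ obeys $E'\le C(E+1)$. This settles the case $T_{\max}<\infty$. Taking $\psi=1$ gives $\mass'\le-c\mass+C$ if $L<0$, and $\mass'\le0$ if $L=K=0$.
\end{proof}

Let $Q=[0,\infty)^2\setminus\{(0,0)\}$, with variables $(z,\tau)$, and put $\rho=(z+\tau)^{1/2}$. A function $\Phi$ on $Q$ has \emph{degree} $-\kappa$ if $\Phi(\lambda^2z,\lambda^2\tau)=\lambda^{-\kappa}\Phi(z,\tau)$ for $\lambda>0$. The operator $\cL_k=4z\pa_z^2+2k\pa_z$ is the Laplacian of $\R^k$ acting on functions of $z=|x|^2$.

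\begin{lemma}\label{lem:barrier}
Let $N\ge1$ be an integer. For every sufficiently small $\alpha>0$, depending on $N$ and $d_\pm$, there is a positive $\Phi\in C^\infty(Q)$ of degree $-\kappa$, where $\kappa=(N-2)_++\alpha$, such that
\begin{equation}\label{super}
\pa_\tau\Phi-d\,\cL_k\Phi\ge c\rho^{-\kappa-2}\qquad\text{for all }d\in[d_-,d_+],\ k\in\{N,N+1\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\mathcal P=\pa_\tau-d\cL_k$. By homogeneity and compactness, it suffices to obtain $\mathcal P\Phi>0$ on the segment $S=Q\cap\{z+\tau=1\}$ for all $d$ and $k$.

We first find a non-negative $\Phi_0\in C^\infty(Q)$, of some degree $-\kappa_0$, with $\mathcal P\Phi_0>0$ for $\tau>0$. If $N\le2$, let $\kappa_0=\alpha<d_-/d_+$ and $\Phi_0=\tau^{-\alpha/2}e^{-z/(4d_+\tau)}$. Then
\[
\frac{\mathcal P\Phi_0}{\Phi_0}=\frac1{2\tau}\Big(\frac{kd}{d_+}-\alpha\Big)+\frac z{4d_+\tau^2}\Big(1-\frac d{d_+}\Big)>0.
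\]
If $N\ge3$, let $\kappa_0=N-2$ and
\[
\Phi_0(z,\tau)=\int_\tau^\infty\Gamma(z,s)\,ds,\qquad\Gamma(z,s)=s^{-N/2}e^{-z/(2d_-s)}.
\]
Since $\pa_s\Gamma=\frac{d_-}2\cL_N\Gamma$ and $\pa_z\Phi_0\le0$, we have $\cL_{N+1}\Phi_0\le\cL_N\Phi_0=-2\Gamma/d_-$. Hence $\mathcal P\Phi_0\ge(2d/d_--1)\Gamma>0$ for $\tau>0$.

Next put $\Phi_1=\rho^{-\kappa_0}+B\tau\rho^{-\kappa_0-2}$. At the point $(1,0)$ we have $\mathcal P\Phi_1=B+\mathcal P\rho^{-\kappa_0}$. So for large $B$, $\mathcal P\Phi_1>0$ on a neighbourhood of this point in $S$, for all $d$ and $k$. On the rest of $S$, $\mathcal P\Phi_0$ has a positive lower bound. Thus, for small $e>0$, the function $\Phi_2=\Phi_0+e\Phi_1$ satisfies $\Phi_2>0$ and $\mathcal P\Phi_2>0$ on $S$.

For $N\le2$ take $\Phi=\Phi_2$. For $N\ge3$ take $\Phi=\Phi_2^{1+\alpha/\kappa_0}$. As $\alpha\to0$, this function and its derivatives converge on $S$ to those of $\Phi_2$, so the strict inequality persists.
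\end{proof}

From now on, $\alpha\in(0,1/2]$ is fixed so that Lemma \ref{lem:barrier} holds for $N=n$ and, if $n\ge2$, for $N=n-1$. It depends only on $n$ and $d_\pm$.

\section{Duality method}\label{sec:dual}

\begin{proposition}\label{prop:morrey}
Assume \textup{(O), (D), (F1)--(F3)}, and suppose that $\mass$ is bounded on $[0,T_{\max})$. Then there is $C$ such that, for all $t<T_{\max}$ and $r>0$,
\begin{align}
\int_{\Omega\cap B_r(x_0)}U(t)&\le Cr^{\,n-\nO+\alpha},&&x_0\in\overline\Omega,\label{MU}\\
\int_{M\cap B_r(x_0)}V(t)&\le Cr^{\,n-1-n_M+\alpha},&&x_0\in M.\label{MV}
\end{align}
\end{proposition}

\begin{proof}
Only small $r$ need attention, since $\mass$ is bounded. Fix $t_1\in(0,T_{\max})$. The solution is bounded on $[0,t_1]$, so the estimates hold there. Let $t_0\in[t_1,T_{\max})$ and $0<r\le R\le R_0$, where $R_0<\min\{1,\sqrt{t_1}\}$ will be small. For $t\le t_0$ put
\[
z=|x-x_0|^2,\qquad\tau=t_0-t+r^2,\qquad\rho=(z+\tau)^{1/2}.
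\]
We apply Lemma \ref{lem:barrier} in three situations:
\begin{itemize}
\item[(a)] $x_0\in M$ and $n\ge2$; here $N=n-1$ and $\kappa=(n-3)_++\alpha$;
\item[(b)] $x_0\in M$ and \eqref{N} holds; here $N=n$ and $\kappa=(n-2)_++\alpha$;
\item[(c)] $B_R(x_0)\subset\Omega$; here $N=n$ and $\kappa=(n-2)_++\alpha$.
\end{itemize}
No constant below depends on $x_0$, $t_0$, $r$ or $R$.

\smallskip
\noindent\emph{Step 1: adapting the barrier to $\Omega$.}
Put $\phi=\Phi(z,\tau)-e\zeta\rho^{-\kappa-1}$ in (a) and (b), and $\phi=\Phi(z,\tau)$ in (c). We work on the set $\{\rho\le R\}$. In (a) and (b) we have $0\le\zeta\le\rho$ there, and so the time derivative and the Laplacian of $\zeta\rho^{-\kappa-1}$ are $O(\rho^{-\kappa-2})$. For a small fixed $e>0$, inequality \eqref{super} with $k=n$ therefore gives
\begin{equation}\label{phi1}
c\rho^{-\kappa}\le\phi\le C_1\rho^{-\kappa},\qquad|\nabla\phi|\le C\rho^{-\kappa-1},\qquad\pa_t\phi+d\Delta\phi\le-c\rho^{-\kappa-2}
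\end{equation}
for all $d\in[d_-,d_+]$.

For $x,x_0\in M$ we have $(x-x_0)\cdot\eta(x)=O(z)$. Consequently $|\nabla_Mz|^2=4z+O(z^2)$ and $\Delta_Mz=2(n-1)+O(z)$. In (a) and (b) it follows that, on $M$,
\[
\pa_\eta\phi=e\rho^{-\kappa-1}+O(\rho^{-\kappa}),\qquad\Delta_M\phi=\cL_{n-1}\Phi+O(\rho^{-\kappa}).
\]
For small $R_0$ we conclude that, on $M$,
\begin{equation}\label{phi2}
\pa_\eta\phi\ge c\rho^{-\kappa-1}\ \text{ in (a), (b)},\qquad\pa_t\phi+d\Delta_M\phi\le-c\rho^{-\kappa-2}\ \text{ in (a)}.
\end{equation}
The last inequality uses \eqref{super} with $k=n-1$.

\smallskip
\noindent\emph{Step 2: localization.}
Let $\Xi$ be smooth and convex, with $\Xi=0$ on $(-\infty,1]$ and $\Xi'=1$ on $[2,\infty)$. Then $s-2\le\Xi(s)\le s\,\Xi'(s)$ for $s\ge0$. Put $\lambda=C_1(R/2)^{-\kappa}$ and $\psi=\lambda\Xi(\phi/\lambda)$. This function vanishes for $R/2\le\rho\le R$, and we extend it by zero. It is smooth and non-negative, and it vanishes at $t=t_0-R^2$. Moreover $\psi\le\Xi'\phi\le C\rho^{-\kappa}$ and
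\[
\pa_t\psi+d\Delta\psi=\Xi'\,(\pa_t\phi+d\Delta\phi)+d\lambda^{-1}\Xi''\,|\nabla\phi|^2,
\]
where $\Xi'$ and $\Xi''$ are evaluated at $\phi/\lambda$. The last term is supported where $\phi\le2\lambda$, hence where $\rho\ge cR$. It is therefore at most $CR^{-\kappa-2}$. The same computation applies on $M$. After decreasing $R_0$, we obtain from \eqref{phi1} and \eqref{phi2} that
\begin{equation}\label{psi}
\begin{aligned}
\pa_t\psi+d\Delta\psi+C_0\psi&\le CR^{-\kappa-2}\mathbf 1_{B_R(x_0)}&&\text{in $\Omega$},\\
d_-\pa_\eta\psi&\ge C_0\psi&&\text{on $M$, in (a) and (b)},\\
\pa_t\psi+d\Delta_M\psi+C_0\psi&\le CR^{-\kappa-2}&&\text{on $M$, in (a)}.
\end{aligned}
\end{equation}
In (c), $\psi$ vanishes near $M$. Since $\psi\ge\phi-2\lambda$, there is $c_1>0$ such that
\begin{equation}\label{low}
\psi(\cdot,t_0)\ge cr^{-\kappa}\quad\text{on }\overline\Omega\cap B_r(x_0),\qquad\text{provided }r\le c_1R.
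\end{equation}

\smallskip
\noindent\emph{Step 3: balls centred on $M$.}
Take $R=R_0$. In (a), add \eqref{Gu} and \eqref{Gv} with the weights $a_i$ and $b_j$, and use \eqref{C0} and \eqref{psi}. The terms containing $\pa_\eta\psi$ absorb $C_0\intM U\psi$. What remains is
\[
\frac d{dt}\Big(\intO U\psi+\intM V\psi\Big)\le C\mass(t)+C_0\intO\psi+C_0\intM\psi\le C,
\]
because $\kappa<n-1$. Integrate over $(t_0-R_0^2,t_0)$ and apply \eqref{low}:
\begin{equation}\label{both}
\int_{\Omega\cap B_r(x_0)}U(t_0)+\int_{M\cap B_r(x_0)}V(t_0)\le Cr^{(n-3)_++\alpha}.
\end{equation}
This proves \eqref{MV}. It also proves \eqref{MU} for $x_0\in M$ in the general case with $n\ge2$.

In (b) we use only \eqref{Gu}, together with \eqref{N}, and get
\[
\frac d{dt}\intO U\psi\le C+C_0\intM(V+1)\psi.
\]
Now $\kappa=(n-2)_++\alpha$. For $s\le1$ and all times we have $\int_{M\cap B_s(x_0)}(V+1)\le Cs^{\kappa-1}$, by \eqref{both} if $n\ge2$ and trivially if $n=1$. Summing over the dyadic radii $s=2^k\sqrt\tau$ yields $\intM(V+1)\psi\le C\tau^{-1/2}$. This is integrable in $t$, uniformly in $r$. Hence \eqref{low} gives \eqref{MU} for $x_0\in M$ in the linear flux case. This includes $n=1$, where the two cases coincide.

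\smallskip
\noindent\emph{Step 4: balls centred in $\Omega$.}
Put $\kappa_*=n-\nO+\alpha$ and $R=\min\{\operatorname{dist}(x_0,M),R_0\}$. If $r\ge c_1R$, then either $r\ge c_1R_0$, or $B_r(x_0)$ lies in a ball of radius $Cr$ centred on $M$. So \eqref{MU} holds for such $r$ at all times, and in particular for $r=R$. If $r<c_1R$, we use (c):
\[
\frac d{dt}\intO U\psi\le CR^{-\kappa-2}\int_{B_R(x_0)}U+CR^{n-\kappa}\le CR^{\kappa_*-\kappa-2}.
\]
We integrate over $(t_0-R^2,t_0)$ and use \eqref{low}. Since $\kappa_*\le\kappa$, we find
\[
\int_{B_r(x_0)}U(t_0)\le Cr^\kappa R^{\kappa_*-\kappa}\le Cr^{\kappa_*}.\qedhere
\]
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Theorems \ref{thm:global} and \ref{thm:weight}: Global existence and uniform bounds}
Let $K^\Omega_t(x,y)$ be the Neumann heat kernel of $\Omega$, and $K^M_t(x,y)$ the heat kernel of $M$. Both are smooth and non-negative, with integral one. For $0<t\le d_+$ they satisfy the standard estimates
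\begin{equation}\label{kernel}
\begin{aligned}
K^\Omega_t(x,y)&\le Ct^{-\frac n2}e^{-\frac{|x-y|^2}{Ct}},&\quad\intO|\Delta_yK^\Omega_t(x,y)|\,dy&\le Ct^{-1},\\
K^M_t(x,y)&\le Ct^{-\frac{n-1}2}e^{-\frac{|x-y|^2}{Ct}},&\intM|\nabla_y^kK^M_t(x,y)|\,dy&\le Ct^{-\frac k2}\quad(k=1,2).
\end{aligned}
\end{equation}
See \cite[Chapters 3 and 5]{Da}, \cite[Chapter 6]{Ou} and \cite[Chapter 2]{BGV}.

\begin{proof}[Proof of Theorems \ref{thm:global} and \ref{thm:weight}]
It suffices to prove Theorem \ref{thm:weight}. Set
\[
\theta=\frac\alpha{12},\qquad\eps=\frac\theta{4m}.
\]
We show that if $\mass$ is bounded on $[0,T_{\max})$, then so is the solution. Both assertions then follow from Lemma \ref{lem:mass} and Theorem \ref{thm:local}.

Fix $t_1\in(0,T_{\max})$ and let $T\in(t_1,T_{\max})$. Constants will not depend on $T$. Let $X_i$ and $Y_j$ be the suprema of $u_i$ and $v_j$ up to time $T$, and put
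\[
X=1+\sum_iX_i+\Big(\sum_jY_j\Big)^\ell,\qquad Y=X^{1/\ell}.
\]
Up to time $T$, the sums in \eqref{IS1}, \eqref{IS2} and \eqref{IS3} are at most $CX^{\pO}$, $CX^{p_M}$ and $CY^{\mu_M}$. Each single nonlinearity is at most $Ce^{2X^\eps}$.

Fix $r_0<\min\{1,\sqrt{t_1}\}$ so small that, within distance $r_0$ of $M$, the function $\zeta$ is the distance to $M$ and the nearest point projection $\pi$ onto $M$ is smooth. For $r\le r_0$ let $\sigma=r^2e^{-4X^\eps}$, so that
\begin{equation}\label{sigma}
\sqrt\sigma\,e^{2X^\eps}\le1,\qquad\log(r^2/\sigma)=4X^\eps.
\end{equation}
The radii $r$ chosen below are negative powers of $X$. We may assume that they are at most $r_0$, since otherwise $X\le C$ already. Let $t\in[t_1,T]$ and write $h=t-s$.

\smallskip
\noindent\emph{Volume components.}
Fix $i$ and $x\in\overline\Omega$, and let $\psi(y,s)=K^\Omega_{d_ih}(x,y)$. Then $\pa_s\psi+d_i\Delta\psi=0$, $\pa_\eta\psi=0$ and $\intM\psi\le Ch^{-1/2}$. On $(t-\sigma,t)$ we use \eqref{Gu} for $u_i$ alone. By \eqref{sigma},
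\[
u_i(x,t)\le\intO u_i\psi\Big|_{s=t-\sigma}+C.
\]
On $(t-r^2,t-\sigma)$ we use row $i$ of $A$. For $E(s)=\sum_{k\le i}A_{ik}\intO u_k\psi$, we get from \eqref{Gu} and \eqref{kernel} that
\begin{align*}
E'&=\sum_{k<i}A_{ik}(d_k-d_i)\intO u_k\Delta\psi+\intO\psi\sum_kA_{ik}F_k+\intM\psi\sum_kA_{ik}G_k\\
&\le Ch^{-1}\sum_{k<i}X_k+CX^{\pO}+Ch^{-1/2}X^{p_M}.
\end{align*}
Also $E\ge\intO u_i\psi$. The Gaussian bound and \eqref{MU}, applied to the balls $B_{2^kr}(x)$, give $E(t-r^2)\le Cr^{\alpha-\nO}$. Since the solution is bounded on $[0,t_1]$, we conclude that
\begin{equation}\label{Xi}
X_i\le C\big(1+r^{\alpha-\nO}+r^2X^{\pO}+rX^{p_M}\big)+CX^\eps\sum_{k<i}X_k.
\end{equation}
Choose $r=X^{-1/\nO-\theta}$. Note that
\begin{equation}\label{theta}
\Big(\frac1\nu+\theta\Big)(\nu-\alpha)\le1+3\theta-\frac\alpha3=1-\theta\qquad\text{for }1\le\nu\le3.
\end{equation}
By \eqref{theta} and \eqref{range}, every term in the bracket of \eqref{Xi} is at most $X^{1-\theta+\eps}$. Induction on $i$ yields
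\begin{equation}\label{Xfinal}
X_i\le CX^{1-\theta+m\eps}.
\end{equation}

\smallskip
\noindent\emph{Surface components.}
Fix $j$ and $x\in M$. Let $\chi\in C_c^\infty((-1,1);[0,1])$ equal $1$ near $0$. Define
\[
\psi(y,s)=\chi\big(h^{-1/2}\operatorname{dist}(y,M)\big)\,K^M_{\delta_jh}(x,\pi y),
\]
extended by zero away from $M$. On $M$ we have $\pa_s\psi+\delta_j\Delta_M\psi=0$ and $\pa_\eta\psi=0$. The support of $\psi$ lies in a layer of thickness $h^{1/2}$, so \eqref{kernel} gives
\[
\intO\psi\le Ch^{1/2},\qquad\intO\big(|\pa_s\psi|+|\Delta\psi|\big)\le Ch^{-1/2}.
\]
We use row $m_1+j$ of $A$ and put
\[
E(s)=\sum_{i=1}^{m_1}A_{m_1+j,i}\intO u_i\psi+\sum_{k\le j}A_{m_1+j,m_1+k}\intM v_k\psi.
\]
As before, \eqref{Gv} and \eqref{sigma} give $v_j(x,t)\le E(t-\sigma)+C$. By \eqref{MV}, $E(t-r^2)\le CrX+Cr^{\alpha-n_M}$. By \eqref{Gu} and \eqref{Gv},
\[
E'\le Ch^{-1/2}X+Ch^{1/2}X^{\pO}+CY^{\mu_M}+Ch^{-1}\sum_{k<j}Y_k.
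\]
Hence
\begin{equation}\label{Yj}
Y_j\le C\big(1+r^{\alpha-n_M}+r^2Y^{\mu_M}+rX+r^3X^{\pO}\big)+CX^\eps\sum_{k<j}Y_k.
\end{equation}
This time choose $r=Y^{-1/n_M-\theta}$. By \eqref{theta} and \eqref{range}, we have $r^{\alpha-n_M}\le Y^{1-\theta}$ and $r^2Y^{\mu_M}\le X^\eps Y^{1-\theta}$. Since $\ell\le\nO/n_M\le1+1/n_M$, we also have
\[
rX\le Y^{1-\theta},\qquad r\le X^{-1/\nO},\qquad r^3X^{\pO}\le rX^{1+\eps}\le X^\eps Y^{1-\theta}.
\]
Induction on $j$ in \eqref{Yj} gives $Y_j\le CX^{m\eps}Y^{1-\theta}$.

\smallskip
We combine this with \eqref{Xfinal}. As $\ell\le2$, the result is
\[
X\le CX^{1-\theta+2m\eps}=CX^{1-\theta/2}.
\]
Thus $X$ is bounded independently of $T$.
\end{proof}

\subsection{Blow-up profiles}
In the rest of Section \ref{sec:proofs}, time runs over $t\le0$, the singularity is at $t=0$, and $\rho=(|x|^2-t)^{1/2}$. Let $\HH=\{(x',x_n)\in\R^n:x_n\ge0\}$, so that $\pa_\eta=-\pa_{x_n}$ on $\pa\HH=\R^{n-1}$.

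For $D=\HH$ or $D=\R^k$, let $\cH_\beta(D)$ be the space of smooth functions on $(D\times(-\infty,0])\setminus\{(0,0)\}$ with $w(\lambda x,\lambda^2t)=\lambda^{-\beta}w(x,t)$. The set $\{\rho=1\}$ is compact. Hence every such $w$ satisfies $|w|\le C\rho^{-\beta}$, and a positive one satisfies $w\ge c\rho^{-\beta}$. In particular, a strict sign survives the addition of a small multiple of any element of the same space. We use this repeatedly.

\begin{lemma}\label{lem:pair}
Let $k\ge1$ and $0<\gamma<\min\{k,2\}$. There are positive functions $Z,P\in\cH_\gamma(\R^k)$, radial in $x$, with $\pa_tZ-\Delta P<0$.
\end{lemma}

\begin{proof}
For $b>0$ define
\[
P_0=\frac{|x|^2}{|x|^2-bt}\,\rho^{-\gamma},\qquad Z_0(x,t)=\int_{-\infty}^t\Delta P_0(x,s)\,ds.
\]
The integral converges together with its derivatives, because $\gamma>0$. So $P_0,Z_0\in\cH_\gamma(\R^k)$. We claim that $Z_0>0$ if $b$ is small. For $x=0$ this follows from $\Delta P_0(0,s)>0$.

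For $x\ne0$, write $P_0=(-t)^{-\gamma/2}p(|x|/\sqrt{-t})$, where
\[
p(y)=\frac{y^2}{y^2+b}(1+y^2)^{-\gamma/2}.
\]
Let $\varrho=|x|/\sqrt{-t}$. A change of variable and two integrations by parts give
\begin{align*}
\tfrac12|x|^\gamma Z_0&=\int_0^\varrho y^{\gamma-1}\Big(p''+\frac{k-1}yp'\Big)dy\\
&=\varrho^{\gamma-2}\big(\varrho p'(\varrho)+(k-\gamma)p(\varrho)\big)+(k-\gamma)(2-\gamma)\int_0^\varrho y^{\gamma-3}p\,dy.
\end{align*}
The second term is positive. Since $yp'\ge-\gamma y^2p$, the first term is non-negative for $\varrho\le\varrho_0:=\sqrt{(k-\gamma)/\gamma}$. For every $\varrho$ it is at least $-\gamma\varrho^\gamma p(\varrho)\ge-\gamma$. As $b\to0$ we have $\int_0^{\varrho_0}y^{\gamma-3}p\,dy\to\infty$, because $\gamma<2$. So for small $b$, the sum of the two terms is at least $1$ whenever $\varrho\ge\varrho_0$. This proves the claim, including the limit $t=0$.

Finally, for small $e>0$, put
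\[
P=P_0+e\rho^{-\gamma},\qquad Z=\int_{-\infty}^t\big(\Delta P-e\rho^{-\gamma-2}\big)\,ds=Z_0+O(e\rho^{-\gamma}).\qedhere
\]
\end{proof}

Given any two positive functions $Z,P$ in the same space $\cH_\beta(D)$, choose $0<d'<\inf P/Z$ and $d''>\sup P/Z$. We call
\[
w'=\frac{d''Z-P}{d''-d'},\qquad w''=\frac{P-d'Z}{d''-d'},
\]
with the diffusion coefficients $d'$ and $d''$, the \emph{splitting} of $(Z,P)$. Both functions are positive, and $w'+w''=Z$, $d'w'+d''w''=P$. Hence
\begin{equation}\label{split}
(\pa_t-d'\Delta)w'+(\pa_t-d''\Delta)w''=\pa_tZ-\Delta P,\qquad d'\pa_\eta w'+d''\pa_\eta w''=\pa_\eta P.
\end{equation}

For $\beta>0$ we also need the positive function $\omega=J^{-\beta}\in\cH_\beta(\HH)$, where $J=(n+2)x_n+\rho$. We have $|\nabla J|\ge n+2$, $J\le(n+3)\rho$ and $\Delta J-\pa_tJ\le(n+1)/\rho$. Therefore
\begin{equation}\label{omega}
\pa_t\omega-\Delta\omega=\beta J^{-\beta-2}\big(J(\Delta J-\pa_tJ)-(\beta+1)|\nabla J|^2\big)\le-\beta J^{-\beta-2}<0.
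\end{equation}

Let $\beta>0$ and $\gamma=\beta-1$. Consider finitely many positive functions $\bar u_i\in\cH_\beta(\HH)$ and $\bar v_j\in\cH_\gamma(\R^{n-1})$, with diffusion coefficients $d_i$ and $\delta_j$. One of the two families may be empty. If the second is not, we require $n\ge2$ and $\gamma>0$. Put
\[
f_i=(\pa_t-d_i\Delta)\bar u_i,\qquad g_i=d_i\pa_\eta\bar u_i,\qquad h_j=(\pa_t-\delta_j\Delta)\bar v_j.
\]
Note that $g_i$ and $h_j$ lie in the same space $\cH_{\beta+1}(\R^{n-1})$. We call $(\bar u,\bar v)$ a \emph{profile} if
\begin{itemize}
\item $\sum_if_i<0$, or there are no volume species; and
\item $\sum_ig_i+\sum_jh_j<0$, or there are no surface species and all $g_i$ vanish.
\end{itemize}

\begin{lemma}\label{lem:real}
Let $(\bar u,\bar v)$ be a profile and let $\Omega$ satisfy \textup{(O)}. There is a system \eqref{sys} on $\Omega$, made of the species of the profile and $n+1$ extra volume species, which satisfies \textup{(D), (F1)--(F4)} with $a_i=b_j=1$ and $L=K=0$. It has a solution with smooth positive admissible data that blows up in finite time. Moreover:
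\begin{itemize}
\item[(i)] The nonlinearities of the extra species are bounded, and so is $G_i$ if $g_i\equiv0$.
\item[(ii)] $|H_j|\le C(1+|v|)^{1+2/\gamma}$. If the profile has a volume species, then
\[
|F_i|\le C(1+|u|)^{1+2/\beta},\qquad|G_i|+|H_j|\le C(1+|u|)^{1+1/\beta}.
\]
\item[(iii)] If a linear combination of the $f_i$, or of the $g_i$ and $h_j$, is negative, then the same combination of the $F_i$, or of the $G_i$ and $H_j$, is bounded above.
\end{itemize}
\end{lemma}

\begin{proof}
We work on the time interval $[-1,0)$.

\smallskip
\noindent\emph{Step 1: transfer to $\Omega$.}
Near a point $x_*\in M$ take boundary normal coordinates, centred at $x_*$, in which the metric is Euclidean at the origin. In these coordinates $\pa_\eta=-\pa_{x_n}$, while $\Delta$ and $\Delta_M$ differ from the flat Laplacians by operators of the form $O(|x|)\pa^2+O(1)\pa$. Let $\chi\ge0$ be a smooth cut-off supported in the chart and equal to $1$ near $x_*$. Put
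\[
\hat u_i=1+\chi\bar u_i,\qquad\hat v_j=1+\chi\bar v_j.
\]
Define $\hat f_i,\hat g_i,\hat h_j$ from these functions in the same way as $f_i,g_i,h_j$, using the operators of $\Omega$ and $M$. Outside any neighbourhood of $(x_*,0)$, all these functions are smooth and bounded up to $t=0$. Near that point,
\[
\hat f_i=f_i+O(\rho^{-\beta-1}),\qquad\hat g_i=g_i,\qquad\hat h_j=h_j+O(\rho^{-\beta}).
\]
The errors are smaller by a factor $\rho$ than the homogeneities of $f_i$ and $h_j$. So negative combinations stay negative near $(x_*,0)$, and are bounded above everywhere. In particular $\sum\hat f_i\le C$ and $\sum\hat g_i+\sum\hat h_j\le C$. Near $(x_*,0)$ we also have $\hat u_i\ge c\rho^{-\beta}$ and $\hat v_j\ge c\rho^{-\gamma}$. Hence the bounds in (ii) hold for $\hat f,\hat g,\hat h$ in terms of $\hat u,\hat v$.

\smallskip
\noindent\emph{Step 2: the extra species.}
They record position and time, and they absorb the bounded production of mass. Let $\Upsilon$ solve $\Delta\Upsilon=1$ in $\Omega$ with $\pa_\eta\Upsilon=|\Omega|/|M|$, and extend it smoothly to $\R^n$. In Cartesian coordinates, put
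\[
\hat y_0=B-B_1\big(t+\Upsilon(x)\big)-B_2t,\qquad\hat y_k=B+x_k\quad(1\le k\le n),
\]
each with diffusion coefficient $1$. The volume reaction term and the flux of $\hat y_0$ are $-B_2$ and $-B_1|\Omega|/|M|$. Those of $\hat y_k$ are $0$ and $\eta_k$. From now on we include these species in $\hat u,\hat f,\hat g$. We choose $B_1,B_2>0$ so large that
\begin{equation}\label{diss}
\sum_i\hat f_i\le0,\qquad\sum_i\hat g_i+\sum_j\hat h_j\le0,
\end{equation}
and then $B$ so large that all $\hat y_k\ge1$ on $\overline\Omega\times[-1,0]$. The map $(x,t)\mapsto\hat y(x,t)$ is a diffeomorphism of $\R^{n+1}$. For a vector $u$ of volume concentrations, let $\xi=\xi(u)$ be its inverse applied to the extra components of $u$. Thus $\xi(\hat u(x,t))=(x,t)$.

\smallskip
\noindent\emph{Step 3: the nonlinearities.}
The nearest point projections $\Pi_\Omega$ onto $\overline\Omega\times[-1,0]$ and $\Pi_M$ onto $M\times[-1,0]$ are Lipschitz on neighbourhoods of these sets. Let $\chi_\Omega,\chi_M$ be smooth cut-offs with values in $[0,1]$, compactly supported in those neighbourhoods and equal to $1$ on the sets. Let $\vartheta:\R_+\to[0,1]$ be smooth, with $\vartheta=0$ on $[0,\frac12]$ and $\vartheta=1$ on $[1,\infty)$. Define
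\begin{gather*}
\Theta_\Omega=\chi_\Omega(\xi)\prod_i\vartheta\Big(\frac{u_i}{\hat u_i(\Pi_\Omega\xi)}\Big),\qquad
\Theta_M=\chi_M(\xi)\prod_i\vartheta\Big(\frac{u_i}{\hat u_i(\Pi_M\xi)}\Big)\prod_j\vartheta\Big(\frac{v_j}{\hat v_j(\Pi_M\xi)}\Big),\\
F_i(u)=\Theta_\Omega\,\hat f_i(\Pi_\Omega\xi),\qquad G_i(u,v)=\Theta_M\,\hat g_i(\Pi_M\xi),\qquad H_j(u,v)=\Theta_M\,\hat h_j(\Pi_M\xi).
\end{gather*}
These expressions are understood to be $0$ where the cut-off vanishes or a denominator is infinite.

Every species of the profile tends to infinity at $(x_*,0)$. So on a bounded set of $(u,v)$, a factor $\Theta$ containing such a species vanishes whenever the projected point is close to $(x_*,0)$. Elsewhere all ingredients are Lipschitz. The only factor that may contain no species of the profile is $\Theta_\Omega$, and in that event the $\hat f_i$ are constants. This proves (F1).

Condition (F2) holds because $\vartheta(0)=0$. The factors $\Theta_\Omega,\Theta_M\in[0,1]$ are common to all components. Hence (F3), (i) and (iii) follow from \eqref{diss} and Steps 1 and 2. Where a factor is non-zero, the concentrations it contains are at least half of the corresponding values of $\hat u,\hat v$. This gives (ii), and hence (F4).

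Along $(\hat u,\hat v)$ the factors equal $1$. So $(\hat u,\hat v)$ is a smooth solution of \eqref{sys} on $[-1,0)$, and it is unbounded as $t\uparrow0$. Its values at $t=-1$ are the required data.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
We give five profiles, each with a matrix $A$, and apply Lemma \ref{lem:real}. The extra species receive rows and columns of the identity matrix, which is harmless by (i). Let $A^B$ be the identity matrix with all entries below the diagonal in the first column replaced by $B$. The \emph{type} of a profile is a triple $(\pO,p_M,\mu_M)$ for which (i)--(iii) give (IS). Unspecified diffusion coefficients equal $1$.

\smallskip
\noindent\textbf{(I)} Let $n\ge2$ and $0<\gamma<n_M$. Take $(Z,P)$ from Lemma \ref{lem:pair} with $k=n-1$, and let $\bar v_1,\bar v_2$ be its splitting. Then $h_1+h_2<0$. With $A=I$, the type is $(1,1,1+2/\gamma)$.

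\smallskip
In (II) and (III), let $0<\beta<\min\{n,2\}$. Take $(Z,P)\in\cH_\beta(\R^n)^2$ from Lemma \ref{lem:pair}, restricted to $\HH$. By radial symmetry, $\pa_\eta Z=\pa_\eta P=0$.

\smallskip
\noindent\textbf{(II)} Let $\bar u_1,\bar u_2$ be the splitting of $(Z,P)$. Then $f_1+f_2<0$ and $g_1=g_2=0$. With $A=I$, the type is $(1+2/\beta,1,1)$.

\smallskip
\noindent\textbf{(III)} Let $\bar u_1=e_1\omega$, and let $\bar u_2,\bar u_3$ be the splitting of $(Z,P+e_2x_n\rho^{-\beta-1})$. For small $e_2>0$, \eqref{split} gives $f_2+f_3<0$ and $g_2+g_3=-e_2\rho^{-\beta-1}$. Then choose $e_1>0$ so small that $g_1+g_2+g_3<0$. By \eqref{omega} we have $f_1<0$. So this is a profile, and $Bf_1+f_i<0$ for large $B$. With $A=A^B$, the type is $(1,1+1/\beta,1)$.

\smallskip
In (IV) and (V), let $n\ge3$, $0<\gamma<2$ and $\beta=\gamma+1$. Take $(Z,P)\in\cH_\gamma(\R^{n-1})^2$ from Lemma \ref{lem:pair}.

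\smallskip
\noindent\textbf{(IV)} Let $\bar v_1,\bar v_2$ be the splitting of $(Z,P)$, and put
\[
\bar u_1=e_1\big(\rho^{-\beta}+x_n\rho^{-\beta-1}\big),\qquad\bar u_2=e_2\omega.
\]
Choose $e_2>0$ so small that $g_2+h_1+h_2<0$. By \eqref{omega} we can then choose $e_1>0$ so small that $f_1+f_2<0$. Since $g_1=-e_1\rho^{-\beta-1}<0$, this is a profile, and for large $B$ we have $Bg_1+g_2<0$ and $Bg_1+h_j<0$. With $A=A^B$, the type is $(1+2/\beta,1,1)$.

\smallskip
\noindent\textbf{(V)} Here the density $Z$ is stored in a thin layer of the volume. Let $\Lambda$ be smooth and convex on $[0,\infty)$, with $\Lambda'(0)=-1$ and $\Lambda=0$ on $[1,\infty)$. With $\rho'=(|x'|^2-t)^{1/2}$ and $0<e_2\le1$, put
\[
W=e_2\,\rho'\,Z(x',t)\,\Lambda\Big(\frac{x_n}{e_2\rho'}\Big).
\]
This function is supported in $\{x_n\le e_2\rho'\}$, where $\rho'$ is comparable to $\rho$. Hence $W\in\cH_{\beta-2}(\HH)$. Differentiating the last factor in $x'$ or $t$ produces only the bounded functions $s\Lambda'(s)$ and $s^2\Lambda''(s)$, multiplied by derivatives of $\log\rho'$. Therefore
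\[
|\pa_tW|+|\Delta_{x'}W|\le Ce_2\rho^{-\beta},\qquad\pa_{x_n}^2W\ge0,\qquad\pa_\eta W=Z,
\]
with $C$ independent of $e_2$. Given $e_1>0$, both functions
\[
e_1\omega+\Delta W,\qquad e_1\omega+\pa_tW
\]
are thus positive for small $e_2$. Let $\bar u_2,\bar u_3$ be the splitting of this pair. Put $\bar u_1=e_1\omega$, and $\bar v_1=P/\delta_1$ with diffusion coefficient $\delta_1$. By \eqref{split} and \eqref{omega},
\[
f_2+f_3=f_1<0,\qquad g_1+g_2+g_3+h_1=(\pa_tZ-\Delta P)+2e_1\pa_\eta\omega+\delta_1^{-1}\pa_tP.
\]
The last expression does not involve $e_2$, and it is negative for small $e_1$ and large $\delta_1$. So this is a profile. Let $A$ be $A^B$, with $B$ large, but with the last row replaced by $(1,1,1,1)$. All four combinations of the $f_i$ in \eqref{IS1} are then negative, and so is the combination in \eqref{IS3}. The type is $(1,1+1/\beta,1)$.

\smallskip
Now let $\gamma$ or $\beta$ approach the upper end of its range. Profile (I) covers every $\mu_M>1+2/n_M$. Profiles (II) and (III) cover $\pO>1+2/\min\{n,2\}$ and $p_M>1+1/\min\{n,2\}$. These three systems satisfy \eqref{N}, because $G$ is bounded in (I) and $m_2=0$ in (II) and (III). This settles the linear flux case, and the general case for $n\le2$. For $n\ge3$, profiles (IV) and (V) cover $\pO>5/3$ and $p_M>4/3$. \qed

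\subsection{Proof of Theorem \ref{thm:quad}}
Choose $0<\gamma<n_M$ such that $\beta=\gamma+1$ satisfies $1+1/\beta\le q$. Take $\bar v_1,\bar v_2$ as in (I), and $\bar u_1=e\omega$ with $e>0$ so small that $g_1+h_1+h_2<0$. Carry out the construction of Lemma \ref{lem:real} with $B_2=0$. Keep $G$ and $H$, but set $F\equiv0$. Then (F1) and (F2) hold, and
\[
\sum_iG_i+H_1+H_2\le0,\qquad|G_i|+|H_j|\le C(1+|u|)^q.
\]

The extra species now solve the heat equation. To correct $\hat u_1$, take $C_2>0$ with $\hat f_1\le C_2$, and solve
\[
\pa_tw-\Delta w=-\hat f_1,\qquad\pa_\eta w=0,\qquad w(\cdot,-1)=C_2
\]
on $[-1,0)$. By the maximum principle, $w\ge0$. So $\hat u_1+w$ solves the heat equation, has flux $\hat g_1$, and is at least $\hat u_1$. Since $\vartheta=1$ on $[1,\infty)$, replacing $\hat u_1$ by $\hat u_1+w$ leaves $\Theta_M=1$. This gives a solution of the system with $F\equiv0$ that blows up at $t=0$.

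Finally, add a surface species $v_3$ with $\delta_3=1$, initial value $1$ and
\[
H_3=-\sum_iG_i-H_1-H_2\ge0.
\]
It does not enter the other equations, it obeys the same growth bound, and it makes the total mass constant. \qed

\section{Applications}\label{sec:appl}

Let $n\ge2$ and $R(w)=w_1w_2-w_3w_4$. The diffusion coefficients below are arbitrary positive numbers.

\subsection{A bimolecular reaction in the volume and on the surface}
Suppose that $S_1+S_2\rightleftharpoons S_3+S_4$ takes place in both phases, with linear sorption between them. With $(s_1,\dots,s_4)=(-1,-1,1,1)$ and $k_i,l_i\ge0$, this means
\[
F_i=s_iR(u),\qquad G_i=k_iv_i-l_iu_i,\qquad H_i=s_iR(v)-G_i.
\]
Conditions (F1)--(F4) and \eqref{N} hold with $a_i=b_i=1$ and $L=K=0$. Condition (IS) holds with $A=I$ and exponents $(2,1,2)$. By Theorem \ref{thm:global}, every solution with admissible data is global and bounded uniformly in time, in every dimension. Any ordering of the species forces $\pO\ge2$, so the restriction $\pO<1+2/n$ of \cite[Theorem 1.1]{MT} and \cite{YT} excludes this system for all $n\ge2$.

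\subsection{Dissociative adsorption}
Let a volume species adsorb as two particles of $S_1$, which then take part in the same surface reaction. Here $m_1=1$, $F=0$ and
\[
G=v_1^2-u,\qquad H_1=-2G-R(v),\qquad H_2=-R(v),\qquad H_3=H_4=R(v).
\]
We have $2G+\sum_jH_j=0$, so (F1)--(F4) hold with $L=K=0$. Moreover,
\[
G\le\big(|v|^{3/2}\big)^{4/3},\qquad H_j\le C\big(1+u^{2/3}+|v|\big)^2.
\]
Theorem \ref{thm:weight} applies in the general case, with $A=I$, $\ell=3/2$ and exponents $(1,4/3,2)$. All solutions with admissible data are therefore global and bounded uniformly in time, although the flux is quadratic.

\end{document}
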